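# Constant-Factor Wireless Capacity under Unknown Adaptive Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dams, Hoefer and Kesselheim gave a distributed O(1/δ)-approximation for wireless capacity against a jammer that must spare a δ-fraction of every time window. Their algorithm knows δ and the window length. For adaptive jammers that jam all links at once, we improve the ratio to O(1), with a protocol that knows no parameter of the jammer or the network. For jammers that target links individually, we obtain O(1/δ) without parameters or synchronized clocks, and prove this optimal. Links may join and leave at no loss in the ratio. We also give protocols that converge in time nearly linear in the number of links, and show that linear time is necessary.

## 1. Model and results

### 1.1 Model

We use the model of Dams, Hoefer and Kesselheim [1]. Logarithms are to base 2.

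**Interference.** There are n links, with weights b_u(v) ≥ 0. A set S of transmitting links *blocks* v if Σ_{u∈S∖{v}} b_u(v) > 1. Otherwise v is *clear*, whether or not v ∈ S. A set is *feasible* if it blocks none of its members. Subsets of feasible sets are feasible, and the clear members of any set form a feasible set.

As in [1], the network is *C-independent*: every feasible set L has a subset L′ with |L′| ≥ κ|L| such that

$$\sum_{v\in L'\setminus\{u\}}\min\{1,b_u(v)\}\le C\qquad\text{for every link }u.$$

Here κ > 0 is a constant. Truncating the weights at 1 only weakens the assumption. Put Γ = max{1, C/κ}. The standing assumption of [1] is Γ = O(1), which holds in the uniform-power SINR model in any metric space [2].

We use only the following consequence:

$$\text{every set } S \text{ blocks at most } \Gamma|S| \text{ members of any feasible set.}\tag{1}$$

Indeed, the blocked members form a feasible set B, and each receives truncated weight at least 1 from S. Summing over the subset B′ gives κ|B| ≤ C|S|.

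**Time and feedback.** There are steps 1,…,T. Each link is present during an interval fixed in advance, and some link is present at every step. The network is *static* if all links are always present. A transmission succeeds if its link is clear and unjammed. A link learns only whether its own transmissions succeed. All links run the same algorithm, with private coins.

**Clocks.** At step t, the clock of link v shows t − d_v, where 0 ≤ d_v ≤ D. We call D the *skew*. If links just count steps from their own arrival, D is the time between the first and last arrival.

**Jammers.** A jammer is *(W,δ)-bounded* if each link is unjammed in at least δW > 0 of any W consecutive steps. (W is called T′ in [1].) It is *exact* if equality always holds. A *global* jammer jams all links or none in each step. An *individual* jammer may jam any subset.

Unless stated otherwise, jammers are *adaptive*, as in [3]. They know the network, the protocol and the entire past, including all past coins, but not the coins of the current step. A *reactive* jammer also sees the current transmissions.

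**Objective.** ALG is the total number of successes. OPT is the sum, over all steps, of the size of a largest feasible set of present, unjammed links. Let opt_t be the size of a largest feasible set of links present at step t. We write opt when the set of links is fixed.

Arrivals and departures cut time into at most 2n+1 intervals. Following one present link in each shows that, for a bounded jammer,

$$\mathrm{OPT}\ge\delta\,(T-(2n+1)W).\tag{2}$$

### 1.2 Previous results

Without jamming, Ásgeirsson and Mitra [2], building on Dinitz [4], showed that no-regret learning gives a constant approximation with high probability after O((n/opt)² log n) steps.

With jamming, the best bounds I know in this model are those of [1]. For known W and δ, their ratio is O(Γ/δ) against bounded jammers, whether global or individual. They obtain a ratio independent of δ only for global jammers that are exact or i.i.d. They require average regret O(1/n), which takes order n² phases under standard regret bounds.

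The table compares ratios for Γ = O(1). None of the new ratios requires knowledge of any parameter.

| Setting | Ratio in [1] | This paper |
|---|---|---|
| Global jammer, W and δ known | O(1/δ) | **O(1)** |
| Global jammer, both unknown | O(1/δ²), simultaneous start | **O(1)** |
| Individual jammer, W unknown | O(1/δ²), δ known | **O(1/δ)**, optimal |
| Links join and leave | O((log n)/δ), W and δ known | **O(1/δ)** |
| Links join and leave, global jammer, bounded skew | O((log n)/δ), W and δ known | **O(1)** |

The protocols of [3, 5, 6] are constant-competitive for constant δ in a different model, where nodes listen to the channel and any reception counts. The constant ratio in [7] concerns stochastic channel availability that is announced before each step.

### 1.3 New results

**Theorem 1 (main theorem).** There is a protocol that knows none of n, Γ, W, δ, D, T and satisfies, against every adaptive (W,δ)-bounded global jammer,

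$$\mathbb E[\mathrm{OPT}]\le 2^{15}\Gamma^2\,\mathbb E[\mathrm{ALG}]+O\big(n(\Gamma^2n+W+D)\,T^{5/6}\big).$$

Against individual jammers, the same holds with 2¹⁶Γ²/δ in place of 2¹⁵Γ². Links may join and leave.

By (2), the additive term is negligible after polynomially many steps. So for Γ = O(1), the ratio against global jammers is constant, however small δ is.

**Theorem 2 (arbitrary skew, reactive jammers).** There are an absolute constant c and a protocol that knows no parameters and only counts steps from each link's own arrival, with the following guarantee. Against every reactive (W,δ)-bounded individual jammer, for T ≥ c(n+W)⁸,

$$\mathbb E[\mathrm{OPT}]\le\sum_t \mathrm{opt}_t\le\frac{200\,\Gamma}{\delta}\,\mathbb E[\mathrm{ALG}]+O(\Gamma n^2T^{5/6}\log T).$$

Links may join and leave.

The convergence times in these two theorems are large polynomials. With more information, much faster convergence is possible.

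**Theorem 3 (fast convergence).** Let the network be static and Γ = O(1). There is a constant c, depending only on Γ, such that the following hold. Neither protocol knows n or Γ.

(a) With no jammer and D = 0, a backoff protocol has expected ratio O(1) for all T ≥ c(n/opt) log(2n/opt).

(b) If links know δ and an integer ℓ ≥ max{W,D}, a protocol has expected ratio O(1) against global jammers, and O(1/δ) against individual jammers, for all T ≥ cℓδ⁻² n log⁴(2n).

**Theorem 4 (lower bounds).** The following hold even for static networks with D = 0. Let g and k be positive integers, and let δ = 1/k.

(a) There are a network with Γ = g and a (k,δ)-bounded individual jammer such that every protocol has E[OPT] ≥ (Γ/(3δ))·E[ALG] for all T.

(b) For every n > g, there are an n-link network with Γ = 2 and an exact global (k,δ)-bounded jammer such that every protocol has OPT ≥ (g/2)·E[ALG] for all T ≤ n/(2g²δ).

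(c) Suppose a protocol with no information about the network satisfies E[OPT] ≤ ρ·E[ALG] + o(T) on every network with at most n links and Γ ≤ 2, against every adaptive global jammer, bounded or not. Then ρ = Ω(log n).

Thus the ratio in Theorem 2 is optimal in both Γ and δ. The worst-case dependence on n in Theorem 3 is optimal up to logarithms. The assumption that the jammer is bounded cannot be dropped from Theorem 1.

### 1.4 Approach

The no-regret condition of [1] cannot by itself give Theorem 1. Take two links that block each other, and let their phases cycle through (on, off), (off, on), (off, off). With the utilities of [1] (+1 for success, −1 for failure, 0 for silence), both links have zero regret. Let the jammer spare the idle phases entirely, and a δ-fraction of the others. The ratio is then at least 1/(2δ).

We therefore need good expected throughput in almost every step, conditional on the past. We obtain it in three parts:

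1. A backoff rule produces feasible sets that are large on average (Section 2).
2. A monotone freezing procedure turns their average into a good *product* distribution (Section 3).
3. Both procedures can be simulated exactly under any bounded jammer, in a vanishing fraction of the time (Section 4).

Holding an action for a whole window comes from [1]. Charging blocked links to transmissions comes from [2, 4].

## 2. Backoff

The following rule is a version of exponential-increase exponential-decrease backoff [8]. It operates in *rounds*. In each round a link either stays silent or makes an attempt, which it wins or loses.

> **Backoff.** Start with w = 1. In each round, attempt with probability 1/w. After a win, set w ← max{1, w/2}. After a loss, set w ← 2w.

**Lemma 5.** Run Backoff for N rounds in any environment. Let θ_r be the probability of losing round r, conditional on the history before it and on attempting. Then

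$$\mathbb E[\text{wins}]\ge N-3\sum_r\mathbb E[\theta_r],\qquad \mathbb E[\text{attempts}]\le2\,\mathbb E[\text{wins}]+\log(N+1).$$

*Proof.* Let w_r be the value of w before round r. Conditional on the history, the expected change in w is

$$\theta_r-\tfrac12(1-\theta_r)\mathbf 1[w_r>1].\tag{3}$$

Since w_{N+1} ≥ w_1, summing gives

$$\mathbb E\sum_r(1-\theta_r)\mathbf 1[w_r>1]\le2\,\mathbb E\sum_r\theta_r.$$

The link always attempts when w_r = 1. Hence

$$\mathbb E[\text{wins}]\ge\mathbb E\sum_r(1-\theta_r)\mathbf 1[w_r=1]\ge N-3\,\mathbb E\sum_r\theta_r.$$

A loss raises log w by 1, and a win lowers it by at most 1. So losses ≤ wins + log w_{N+1}. By (3), E[w_{N+1}] ≤ N+1. Jensen's inequality gives the second claim. ∎

In the *ideal model*, a fixed set of at most n links plays synchronous rounds, and an attempt wins exactly when its link is clear.

**Lemma 6.** Let all links run Backoff for N rounds in the ideal model. If N·opt ≥ 7Γn log(N+1), the expected total number of wins is at least N·opt/(14Γ).

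*Proof.* Let X and A be the expected total numbers of wins and attempts. Coins in a round are independent, so a link's θ_r is its conditional probability of being blocked in round r. Sum the first inequality of Lemma 5 over a maximum feasible set, apply (1), and then use the second inequality:

$$X\ge N\,\mathrm{opt}-3\Gamma A\ge N\,\mathrm{opt}-6\Gamma X-3\Gamma n\log(N+1).$$

Hence 7ΓX ≥ N·opt/2. ∎

Taking N = T proves Theorem 3(a).

## 3. Learning a product distribution

For a vector p of probabilities, write |p| = Σ_v p_v. Let f_v(p) be the probability that v is clear when each link u transmits independently with probability p_u. The expected number of clear transmitters is

$$\mathrm{val}(p)=\sum_v p_vf_v(p).$$

Decreasing coordinates of p cannot decrease any f_v(p).

> **Learn(N,h)** takes 2hN rounds of the ideal model.
>
> *Stage 1.* Run Backoff from scratch h times, for N rounds each. Let x_v be the fraction of these hN rounds that v won.
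>
> *Stage 2.* Start with p = x and all links unfrozen. Perform h *levels* of N rounds each. In every round, each link v, frozen or not, attempts with probability p_v. At the end of a level, an unfrozen link *freezes* if it won at least Np_v/2 + h rounds of that level. Otherwise it halves p_v. Frozen links never change p_v.
>
> Finally, each unfrozen link sets p_v = 0. Link v outputs p_v.

The halving resembles the Decay protocol [9]. Here it starts from the learned vector x, and each link decides for itself when to stop, so Γ need not be known.

**Lemma 7.** Suppose h ≥ log(N+1) and N ≥ 2¹⁸Γ²hn/opt. With probability at least 1 − 3nh·e^{−h/(112Γ)}, the output satisfies

$$\mathrm{val}(p)\ge \frac{\mathrm{opt}}{2^{15}\Gamma^2}.$$

*Proof.* Assume h > 112Γ, since otherwise the claim is vacuous.

*Stage 1.* Divide the total number of wins in each run by N·opt. This gives h independent variables in [0,1], each with mean at least 1/(14Γ) by Lemma 6. By the Chernoff bound, except with probability e^{−h/(112Γ)},

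$$|x|\ge\frac{\mathrm{opt}}{28\Gamma}.\tag{4}$$

The winners of each round form a feasible set, and x is the average of the indicator vectors of these sets. Apply (1) to each of them, with S drawn from a product distribution p. Averaging gives

$$\sum_vx_v\,(1-f_v(p))\le\Gamma|p|\qquad\text{for every }p.\tag{5}$$

*Accuracy of the tests.* Condition on the history before a level, and let p be the current vector. The number Y of wins of v in that level is binomial, with mean Np_v f_v(p). Put s = Np_v/4 + h. The variance of Y is at most Np_v ≤ 4s, so Bernstein's inequality gives

$$\Pr[\,|Y-\mathbb EY|>s\,]\le2\exp\Big(-\frac{s^2}{2(4s+s/3)}\Big)\le2e^{-h/9}.$$

Assume (4), and that |Y − EY| ≤ s for all links and levels. By a union bound, this has at least the claimed probability. Two facts follow.

- **(i)** If v freezes, then p_v > 0 and EY ≥ Np_v/4. Thus f_v(p) ≥ 1/4. Probabilities only decrease afterwards, so this also holds for the output.
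- **(ii)** If an unfrozen link has f_v(p) ≥ 7/8 and Np_v ≥ 16h, then Y ≥ 5Np_v/8 − h ≥ Np_v/2 + h. So it freezes.

*Enough mass freezes.* Let λ be the power of two with 1/(128Γ) < λ ≤ 1/(64Γ). Since h > 112Γ, there is a level in which all unfrozen links have p_v = λx_v. We claim that after this level, the frozen links have total p-mass at least λ|x|/2.

This is immediate if their mass before the level is at least λ|x|. Otherwise |p| ≤ 2λ|x| during the level, and the right side of (5) is at most |x|/32. So the links with f_v(p) < 7/8 have x-mass at most |x|/4.

By the hypothesis on N and by (4), the links with Nλx_v < 16h have x-mass at most

$$\frac{16hn}{N\lambda}\le\frac{\mathrm{opt}}{128\Gamma}\le\frac{|x|}{4}.$$

The remaining links have x-mass at least |x|/2. Each is either already frozen or freezes by (ii), in both cases with p_v ≥ λx_v. This proves the claim.

By (i), the output satisfies

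$$\mathrm{val}(p)\ge\frac{\lambda|x|}{8}\ge\frac{\mathrm{opt}}{8\cdot128\cdot28\,\Gamma^2}\ge\frac{\mathrm{opt}}{2^{15}\Gamma^2}.\qquad∎$$

## 4. Proofs of Theorems 1 and 3(b)

Put ρ = 2¹⁵Γ².

### 4.1 Simulating the ideal model

Implement a round by 3ℓ consecutive clock values. An attempting link transmits in all 3ℓ steps. It declares a win if it has a success in the middle ℓ steps.

**Lemma 8.** If ℓ ≥ max{W,D} and the set of present links is fixed, this simulates the ideal model exactly, against every (W,δ)-bounded jammer.

*Proof.* For link u, a round occupies the steps (s+d_u, s+3ℓ+d_u], for some common s. Since |d_u − d_v| ≤ ℓ, the middle third of v's round lies within the same round of every other link. Throughout that middle third, the transmitters are therefore exactly the attempting links. If they block v, it has no success there. If v attempts and is clear, it has a success, because one of these ℓ ≥ W steps is unjammed. ∎

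In particular, the jammer has no influence on the output of Learn.

### 4.2 Using the learned distribution

Call an interval of at least W steps *good* if the following hold:

- The set of present links is fixed during the interval.
- In every step, links transmit with fresh independent coins according to a fixed vector p with val(p) ≥ opt_t/ρ.
- The interval and p are determined before the interval starts.

**Lemma 9.** Let G be a random union of disjoint good intervals. Against an adaptive global jammer,

$$\mathbb E[\mathrm{OPT}]\le\rho\,\mathbb E[\mathrm{ALG}]+\mathbb E\sum_{t\notin G}\mathrm{opt}_t.$$

Against an adaptive (W,δ)-bounded individual jammer, this holds with 2ρ/δ in place of ρ.

*Proof.* Condition on the history before step t and on the jammer's choice for that step. If t ∈ G, the expected number of successes is

$$\sum_{v\text{ unjammed at }t}p_vf_v(p).\tag{6}$$

For a global jammer, a jammed step contributes nothing to OPT. An unjammed step contributes opt_t, which is at most ρ times (6).

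For an individual jammer, each link is unjammed in at least δW⌊|I|/W⌋ ≥ δ|I|/2 steps of a good interval I. So the sum of (6) over I is at least (δ/2)|I|·val(p), while I contributes at most ρ|I|·val(p) to OPT.

In both cases, sum over G and take expectations. ∎

### 4.3 Proof of Theorem 1

> **Protocol.** Divide the positive clock values into epochs j = 1, 2, …, where epoch j has length 6j⁴ + j⁵. A link takes part in an epoch if it is present when the epoch starts on its own clock. Otherwise it is silent.
>
> In the first 6j⁴ steps, simulate Learn(j², j) with ℓ = j. In each of the remaining j⁵ steps, transmit independently with the learned probability p_v.

The *nominal interval* of an epoch is the set of steps it occupies when d_v = 0. Its *span* is that interval together with the next D steps. The number J of nominal intervals meeting [1,T] is O(T^{1/6}), and each has length at most 7J⁵.

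Let j₀ = ⌈max{W, D, 2¹⁸Γ²n}⌉. Call epoch j *regular* if j ≥ j₀, its span lies in [1,T], and the set of present links is constant on its span. A step lies in at most two spans of index at least j₀. So at most j₀ + 4n + 2 of the first J epochs are irregular.

In a regular epoch, all present links take part, and Lemmas 7 and 8 apply. Since n ≤ j and Γ ≤ √j/512, Learn fails with probability at most

$$3j^2e^{-4\sqrt j}\le 1/j.$$

If it does not fail, the last j⁵ − D steps of the nominal interval form a good interval. Let G be the union of these intervals.

A regular epoch has, in expectation, at most 6j⁴ + D + j⁵/j ≤ 8j⁴ nominal steps outside G. Therefore

$$\mathbb E[T-|G|]\le7J^5(j_0+4n+2)+8J^5=O\big((\Gamma^2n+W+D)\,T^{5/6}\big).$$

Lemma 9 and opt_t ≤ n complete the proof. ∎

**Remark.** The bound for global jammers also holds without expectations, with probability 1 − exp(−T^{Ω(1)}). Discard in addition the epochs j ≤ T^{1/8}, which cover O(T^{3/4}) steps. Learn fails in some remaining regular epoch with probability exp(−Ω(T^{1/16})). By Azuma's inequality, ALG is at least the sum of (6) over G, minus nT^{2/3}, except with probability exp(−Ω(T^{1/3})). Both losses fit in the additive term.

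### 4.4 Proof of Theorem 3(b)

We change only the schedule. Epoch j simulates Learn(2^j, j²) with the given ℓ, which takes Λ_j = 6ℓj²2^j steps. It then uses the learned vector for ⌈256/δ⌉Λ_j steps.

Define G as before, from the epochs in which Lemma 7 applies and Learn does not fail. Truncate the last interval at T, and drop it if fewer than W steps remain. Apart from these at most ℓ steps, there are three kinds of steps outside G.

*Early epochs.* Lemma 7 applies from an index j₁ with 2^{j₁} = O(n log²(2n)). Earlier epochs have total length O(ℓn log⁴(2n)/δ).

*Failed epochs.* Their expected total length is at most

$$\sum_j 3nj^2e^{-j^2/(112\Gamma)}\cdot O(\Lambda_j/\delta)=O(\ell n/\delta).$$

*Learning and skew.* Let T lie in nominal epoch J ≥ 2. Then T ≥ 256Λ_{J−1}/δ ≥ 32Λ_J/δ. So these steps number at most Σ_{j≤J}(Λ_j + D) ≤ 4Λ_J ≤ δT/8.

For T ≥ cℓδ⁻²n log⁴(2n), it follows that E[T − |G|] ≤ δT/4. A fixed maximum feasible set shows that OPT ≥ δT·opt/2. The additive term in Lemma 9 is thus at most E[OPT]/2. The ratios are at most 2ρ and 4ρ/δ. ∎

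## 5. Proof of Theorem 2

With arbitrary skew, rounds cannot be aligned. Other links might also react to an attempt while it is still in progress, which would break the independence used in Lemma 6. We prevent this by interleaving copies of Backoff, a device from learning with delayed feedback [10].

> **Protocol.** From its arrival, a link runs epochs j = 1, 2, …. Epoch j consists of j² *phases*. Each phase consists of j *segments* of j steps, so the epoch has j⁴ steps.
>
> The phases are assigned cyclically to j fresh copies of Backoff. Each copy plays j rounds, one per assigned phase. To attempt, the link transmits throughout the phase. It wins if at least half of the segments contain a success.

Let J = O(T^{1/5}) bound all epoch indices reached by time T, and put m = ⌈T^{1/6}⌉. For T ≥ c(n+W)⁸ with c large enough,

$$m\ge\max\{W,8n\},\qquad 8nJ\le m^2,\qquad J^2\le(m-1)m^2.\tag{7}$$

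Cut time whenever a link arrives, leaves, or begins its epoch m. This gives at most 3n+1 intervals, all deterministic. Discard those in which some present link is in an epoch of index below m. They cover at most nm⁵ steps.

Fix a remaining interval I. Call an epoch of a link *inner* if it is contained in I. For each present link, at most 2J⁴ steps of I lie outside its inner epochs. Consider a phase P of link v in an inner epoch j.

**What a win or a loss implies.** Call a segment of P *steady* if no other link starts a phase in it. Every phase meeting I has length at least m². By (7), the number of unsteady segments is at most n(j²/m² + 1) ≤ j/4.

In a steady segment, v is either clear throughout or blocked throughout. If it is clear and transmits, it has at least δj/2 > 0 successes there, because j ≥ W. Consequently:

- If v wins P, at least j/4 steady segments contain a success. So v has at least δ|P|/8 successes in P.
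- If v loses P, at least j/4 steady segments contain no success. So v is blocked in at least a quarter of the steps of P.

**Independence.** Let 𝓕 be the history before P. Let β be the fraction of steps of P in which v is blocked.

Consider a phase P′ of another link that meets P. Its attempt probability depends only on earlier phases of the same copy of Backoff. At least (m−1)m² ≥ J² ≥ |P| steps separate those phases from P′, so they ended before P began.

Hence the other links' actions during P are determined by 𝓕 and their own fresh coins. Given 𝓕, the variable β is therefore independent of v's coin for P, even against a reactive jammer. By Markov's inequality,

$$\Pr[v\text{ loses }P\mid\mathcal F,\ v\text{ attempts}]\le\Pr[\beta\ge\tfrac14\mid\mathcal F]\le4\,\mathbb E[\beta\mid\mathcal F].$$

**Summation.** Let X_v be the total length of the phases that v wins in inner epochs. Let A_v be the number of steps of I in which v transmits, and B_v the number in which it is blocked. Put ε = log(m+1)/m, so that log(j+1)/j ≤ ε for j ≥ m.

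Apply Lemma 5 to each copy in each inner epoch, multiply by the phase length, and sum:

$$\mathbb EX_v\ge|I|-2J^4-12\,\mathbb EB_v,\qquad \mathbb EA_v\le2\,\mathbb EX_v+\varepsilon|I|+2J^4.$$

Let L be a maximum feasible set of the links present in I. Applying (1) at each step gives Σ_{v∈L} B_v ≤ Γ Σ_u A_u. With X = Σ_v E[X_v], we obtain

$$X\ge|L|(|I|-2J^4)-12\Gamma\,(2X+n\varepsilon|I|+2nJ^4).$$

Thus

$$\sum_{t\in I}\mathrm{opt}_t=|L||I|\le25\Gamma X+O\big(\Gamma n(\varepsilon|I|+J^4)\big).$$

The expected number of successes in I is at least δX/8. Sum over all remaining intervals, and charge n for each discarded step. This gives the factor 200Γ/δ, with additive term

$$O(\Gamma n\varepsilon T+\Gamma n^2J^4+n^2m^5)=O(\Gamma n^2T^{5/6}\log T).\qquad∎$$

## 6. Proof of Theorem 4

An *arc* u → v means b_u(v) = 2. Unspecified weights are zero. All the networks below are C-independent with κ = 1.

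### (a) The ratio Ω(Γ/δ)

The network adapts a standard lower-bound construction for online independent set (cf. [11]). It has g layers. Layer i consists of two groups A_i and B_i, each with gk numbered links. Any two links in the same layer have arcs in both directions. Each link of B_i also has an arc to every link in every later layer. Feasible sets have size at most g, so we may take Γ = g.

In steps divisible by k, nothing is jammed. In every other step, the jammer picks a fresh uniform s ∈ {1,…,gk} and spares only the s-th link of each group. This jammer is (k,1/k)-bounded. The s-th links of A_1,…,A_g form a feasible set, so OPT = gT.

In a step not divisible by k, there are at most g clear transmitters. Each is spared with probability 1/(gk). So the expected number of successes is at most 1/k.

Now consider a step divisible by k. Layers 1,…,i are unaffected by later layers. Exchanging A_i and B_i is a symmetry of this subnetwork and of the jammer. Hence A_i and B_i have the same expected number of successes in this step. Any two links in the union of the B_i are joined by an arc, so at most one of them succeeds. The expected total is therefore at most 2.

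Altogether E[ALG] ≤ 3T/k, which proves (a). ∎

### A network for (b) and (c)

Take a set K in which every two links are joined by an arc in at least one direction. Add a set Q of g links, with b_u(v) = 1/g for u ∈ K and v ∈ Q.

The set Q is feasible. Its links are blocked exactly when more than g links of K transmit. A feasible set contains at most one link of K, so we may take Γ = 2.

### (b) Linear time is necessary

Let K have n − g links, with all arcs present. The jammer spares exactly the steps divisible by k. With U = ⌊T/k⌋, we have OPT ≥ gU.

Fix all coins in advance. Let Z_v be the set of steps in which v would transmit if all its transmissions failed. The sets Z_v are i.i.d., and v follows Z_v up to and including its first success.

Build a set H, initially empty, by going through the unjammed steps in order. At step t, let Y_t = {v ∉ H : t ∈ Z_v}. If |Y_t| ≤ 2g, add Y_t to H.

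By induction, no link outside H has ever succeeded. Indeed, the transmitters outside H at step t are exactly Y_t. If they are not added to H, then at least g+1 links of K transmit, and nobody succeeds.

At the end, |H| ≤ 2gU. The construction of H is symmetric in the i.i.d. sets Z_v, so each link belongs to H with probability at most 2gU/n. The links of K have at most U successes in total. Hence, for U ≤ n/(2g²),

$$\mathbb E[\mathrm{ALG}]\le U+gU\cdot\frac{2gU}{n}\le2U.\qquad∎$$

### (c) Unbounded jammers

Let g be large. We take K to be a tournament on 4^g links in which every set of at most g links leaves at least g² links of K clear.

Such a tournament exists by Erdős's argument [12]. In a random tournament, fix a set of g links. The number of outside links receiving no arc from it is binomial, with mean at least 2^{g−1}. This number is below 2^{g−2} with probability at most exp(−2^{g−4}). There are at most 4^{g²} such sets, and 2^{g−2} ≥ g², so a union bound suffices.

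Run the protocol on K ∪ Q without jamming. For v ∈ K, let c_v be the expected number of steps in which v is clear, and s_v its expected number of successes.

Now consider the network consisting of v alone. An adaptive global jammer can simulate all the other links, using v's past transmissions, and jam exactly when they would block v. The view of v has the same distribution in both executions. So the assumed guarantee gives c_v ≤ ρs_v + o(T).

Since Σ_{v∈K} s_v ≤ T, we get Σ_{v∈K} c_v ≤ ρT + o(T). By the choice of K, the expected number of steps in which at most g links of K transmit is at most ρT/g² + o(T). Links of Q succeed only in those steps. So on K ∪ Q,

$$\mathbb E[\mathrm{ALG}]\le(1+\rho/g)\,T+o(T),\qquad \mathrm{OPT}\ge gT.$$

The guarantee now implies g ≤ ρ(1 + ρ/g), and hence ρ ≥ g/2. The network has 4^g + g links, so we can take g = Ω(log n). ∎

## 7. What remains open

For global jammers and non-constant Γ, there is a gap between the O(Γ²) of Theorem 1 and the Ω(Γ) of Theorem 4(a) with k = 1. Theorem 1 requires a non-reactive jammer and a horizon that is long compared with the skew. Without these assumptions we prove only the O(Γ/δ) of Theorem 2. Finally, the lower bounds are for C-independent conflict graphs, and we do not claim that they can be realized as geometric SINR instances.
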